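\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\mh}{MHM}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

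\title[Hodge numbers of Hilbert schemes of points]{Hodge numbers of Hilbert schemes of points in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complex quasi-projective variety of pure dimension $d$, with arbitrary singularities. For every $n$ we compute the mixed Hodge numbers $h^{p,q,k}$ with $\min(p,q)<d$ of the Hilbert scheme of $n$ points on $X$, as well as its Betti numbers in degrees less than $2d$. Compact supports and coefficients in mixed Hodge modules are allowed. The answer is expressed through the cohomology of quotients of Haiman's polygraphs of $X$. We deduce that the formulae of Macdonald, Cheah and G\"ottsche--Soergel have no analogue for Hilbert schemes in higher dimensions. For all $d\geq 3$ and $n\geq 4$, the compactly supported Hodge numbers of a smooth $d$-fold do not determine those of its Hilbert scheme of $n$ points. For $n\geq 7$ and $d$ large, the Hilbert schemes of $\PP^1\times\PP^{d-1}$ and of the blow-up of $\PP^d$ at a point have different Betti numbers. For seven points the deviation from a product formula is given, in the above range, by the K\"ahler differentials of the cohomology ring of $X$.
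\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two spaces parametrize $n$ unordered points on a complex quasi-projective variety $X$: the \emph{symmetric product} $X^{(n)}=X^n/\Sigma_n$, and the \emph{Hilbert scheme} $X^{[n]}$ of subschemes of length $n$. They are related by the proper Hilbert--Chow morphism $\pi:X^{[n]}\to X^{(n)}$. We record the Hodge numbers $h^{p,q,k}_{(c)}$ of the $k$-th cohomology group (with compact support) of a complex of mixed Hodge modules $\MC\in D^b\mh(X)$ in the polynomial
$$h_{(c)}(X,\MC)=\sum_{p,q,k}h^{p,q,k}_{(c)}(X,\MC)\,y^px^q(-z)^k,$$
and omit $\MC$ when it is the constant complex $\Q^H_X$. The value at $z=1$ is the $E$-polynomial $e_{(c)}$. We also put
$$L=xyz^2,\qquad \Exp(f)=\exp\Big(\sum_{r\geq1}\tfrac1r\,f(y^r,x^r,z^r,t^r)\Big),$$
and write $\Log$ for the inverse of $\Exp$.

For symmetric products everything is known. Extending results of Macdonald \cite{Mac} and Cheah \cite{Che}, Maxim and Sch\"urmann \cite{MS} (see also \cite{MSS}) proved that
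\begin{equation}\label{eq:sym}
\sum_{n\geq0}h_{(c)}(X^{(n)},\MC^{(n)})\,t^n=\Exp\big(h_{(c)}(X,\MC)\,t\big)
\end{equation}
for any $X$ and $\MC$, where $\MC^{(n)}$ is the symmetric power of $\MC$. For the Hilbert schemes of a smooth surface, G\"ottsche \cite{Go} and G\"ottsche--Soergel \cite{GS} found
\begin{equation}\label{eq:GS}
\sum_{n\geq0}h_{(c)}(X^{[n]})\,t^n=\Exp\Big(h_{(c)}(X)\,\frac{t}{1-Lt}\Big).
\end{equation}
For $X$ smooth of arbitrary dimension $d$ there is a formula at $z=1$, due to Cheah \cite{Che} (see \cite{GLM} for its motivic form and \cite{CMOSY} for characteristic classes):
\begin{equation}\label{eq:Che}
\sum_{n\geq0}e_c(X^{[n]})\,t^n=\Exp\Big(e_c(X)\cdot\Log\sum_{m\geq0}e(P_m)\,t^m\Big).
\end{equation}
Here $P_m$ is the punctual Hilbert scheme of $\A^d$ at the origin.

When $d\geq3$ and $n\geq4$ the Hilbert scheme is singular, in general very badly so \cite{Je}, and \eqref{eq:Che} does not determine its Betti numbers. The closest result on the cohomology groups themselves is due to Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY}: the Hilbert scheme $(\A^d)^{[n]}$ has the cohomology of $BGL_{n-1}$ in degrees up to about $2(d-n)$. A motivic counterpart is given in \cite{GMMR}, and the singular Quot schemes of smooth surfaces have recently been treated with Hodge modules in \cite{JKMRS}.

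Two questions remain. What are the Hodge numbers of $X^{[n]}$ in higher dimensions? And are they, as in \eqref{eq:sym} and \eqref{eq:GS}, functions of the Hodge numbers of $X$? We answer the first question for $\min(p,q)<d$, for all $n$ and with no assumption on the singularities of $X$. This is enough to show that the answer to the second question is no.

\medskip

The formula involves the following varieties. For $a,b\geq0$ let
$$Z(a,b)=\{(D,y_1,\dots,y_b)\in X^{(a)}\times X^b \mid \text{every $y_i$ lies in the support of $D$}\}.$$
This is the quotient by $\Sigma_a$ of the \emph{polygraph} of $X$, introduced for the plane by Haiman \cite{Ha}. Let $\lambda=(\lambda_1\geq\dots\geq\lambda_b>0)$ be a possibly empty partition with $b<n$ parts, and let $\Sigma_\lambda\subset\Sigma_b$ be the stabilizer of this sequence. Put
$$Z_{n,\lambda}=Z(n-b,b)/\Sigma_\lambda,\qquad \sigma:Z_{n,\lambda}\to X^{(n)},\quad (D,y)\mapsto D+y_1+\dots+y_b .$$
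Call $\MC$ \emph{effective} if only Hodge types $(p,q)$ with $p,q\geq0$ occur in its stalk cohomology. The complex $\Q^H_X$ is effective, and every $\MC$ becomes effective after a Tate twist.

\begin{theorem}\label{main1}
Let $X$ be a complex quasi-projective scheme whose irreducible components all have dimension at least $d\geq 1$, and let $\MC\in D^b\mh(X)$ be effective. Then for every $n\geq1$,
\begin{equation}\label{eq:main}
h_{(c)}(X^{[n]},\pi^*\MC^{(n)})\equiv\sum_{\lambda}L^{|\lambda|}\;h_{(c)}(Z_{n,\lambda},\sigma^*\MC^{(n)})\pmod{(xy)^d},
\end{equation}
where $\lambda$ runs over the partitions with fewer than $n$ parts. Moreover, the rational Betti numbers satisfy
$$b_k(X^{[n]})=\sum_\lambda b_{k-2|\lambda|}(Z_{n,\lambda})\qquad\text{for all }k<2d .$$
\end{theorem}

The range does not depend on $n$. It is the best possible such range: for $X$ smooth of dimension $d$ one has $h(X^{[2]})=h(X^{(2)})+(L+\dots+L^{d-1})h(X)$, whereas the right side of \eqref{eq:main} also contains $L^dh(X)$.

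For smooth projective $X$ the right side of \eqref{eq:main} can be made explicit. Define
\begin{align*}
\omega(L,t)&=\Log\Big(1+\sum_{m\geq1}\frac{t^m}{(1-L)(1-L^2)\cdots(1-L^{m-1})}\Big)\\
&=t+Lt^2+L^2(t^2+t^3-t^4)+L^3(t^2+t^3-t^5)+\cdots .
\end{align*}
Let $H=H^*(X,\Q)$, let $I$ be the kernel of the cup product $H\otimes H\to H$, and let
$$\Omega_H=I/I^2$$
be the module of \emph{K\"ahler differentials} of the graded commutative algebra $H$. It is a graded Hodge structure, so it has a polynomial $h(\Omega_H)$.

\begin{theorem}\label{main2}
Let $X$ be a smooth connected projective variety of dimension $d$.
\begin{enumerate}
\item[(a)] For all $n$, the numbers $h^{p,q,k}(X^{[n]})$ with $\min(p,q)<d$ depend only on the bigraded algebra $H^*(X,\C)$. They are computed by the finite complexes \eqref{eq:complex}.
\item[(b)] Modulo $(xy)^{\min(d,4)}$ one has
$$\sum_{n\geq0}h(X^{[n]})\,t^n\equiv\Exp\big(h(X)\,\omega(L,t)\big).$$
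\item[(c)] Modulo the ideal $((xy)^d,t^8)$ one has
$$\sum_{n\geq0}h(X^{[n]})\,t^n\equiv\Exp\big(h(X)\,\omega(L,t)\big)+\frac{(1-z)\,L^6\,h(\Omega_H)}{(1-L)(1-L^2)^2(1-L^3)}\;t^7 .$$
\end{enumerate}
\end{theorem}

For example, (b) gives $b_0,\dots,b_5$ and all $h^{p,q,k}$ with $p\leq2$ for all Hilbert schemes of points of a smooth projective threefold. The last term in (c) vanishes at $z=1$, so it is invisible in \eqref{eq:Che}. It shows that $b_{15}((\PP^d)^{[7]})=1$ for $d\geq8$. In particular this Hilbert scheme has no affine paving. More importantly, the last term depends on the cup product.

\begin{cor}\label{cor1}
Let $X_0=\PP^1\times\PP^{d-1}$ and let $X_1$ be the blow-up of $\PP^d$ at a point. For every $n\geq7$ and all sufficiently large $d$, the Hilbert schemes $X_0^{[n]}$ and $X_1^{[n]}$ have different Betti numbers. For $d\geq10$,
$$b_{19}(X_0^{[7]})=12,\qquad b_{19}(X_1^{[7]})=11 .$$
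\end{cor}

Both varieties are $\PP^1$-bundles over $\PP^{d-1}$. They have isomorphic Chow motives and the same class in the Grothendieck ring of varieties, and by \cite{GLM} their Hilbert schemes have the same class as well. So none of these invariants can be the input of a formula for the Betti numbers of Hilbert schemes.

With compact supports the failure occurs for every pair $(d,n)$ for which the Hilbert scheme is singular.

\begin{cor}\label{cor2}
For every $d\geq3$ there are smooth connected quasi-projective $d$-folds $X$ and $X'$ such that $h_c(X)=h_c(X')$, but $h_c(X^{[n]})\neq h_c(X'^{[n]})$ for every $n\geq4$.
\end{cor}

We do not determine the Hodge numbers with $p,q\geq d$. Nor do we decide whether an example as in Corollary \ref{cor1} exists among projective manifolds of dimension $3\leq d\leq 9$.

A similar dependence on the cup product was found by Totaro \cite{To} for ordered configuration spaces, and our comparison of two $\PP^1$-bundles follows his. The polygraphs can also be viewed as computing Pirashvili's higher Hochschild homology \cite{Pi} of the algebra $\Q\oplus\bigoplus_{m\geq1} H_*(BGL_{m-1})$. This algebra is not free, and for such algebras higher Hochschild homology can detect cup products \cite{DT}. We will not use this interpretation.

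The proof of Theorem \ref{main1} has a local and a global step. In Section \ref{sec:local} we show that the punctual Hilbert schemes of any $d$-dimensional germ have the cohomology of $BGL_{m-1}$ in the required range. The bound $d$ comes from Krull's height theorem. In Section \ref{sec:global} we show that in this range $\pi_*\Q$ is the direct sum of its ordinary cohomology sheaves, which are the direct images of the constant sheaves of the $Z_{n,\lambda}$. This replaces the decomposition theorem used in \cite{GS}. In Section \ref{sec:poly} we study the cohomology of the polygraphs and prove the remaining statements.

All cohomology has rational coefficients, and we ignore nilpotents in parameter spaces. We use Saito's theory \cite{Sa}, including the $t$-structure on $D^b\mh$ that lifts the ordinary $t$-structure on constructible complexes \cite[Rem.~4.6]{Sa}. Its truncations are denoted by $\tau$.

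\section{Punctual Hilbert schemes}\label{sec:local}

\subsection{Effective complexes}

\begin{definition}
A mixed Hodge structure is \emph{$d$-effective} if $\Gr_F^p=0$ for $p<d$, or equivalently if $h^{p,q}=0$ for $\min(p,q)<d$. A complex of mixed Hodge modules is $d$-effective if all its stalk cohomology groups are. A morphism of graded mixed Hodge structures is a \emph{$d$-isomorphism} if it is bijective on $\Gr_F^p$ for all $p<d$.
\end{definition}

We need the following standard fact.

\begin{lemma}\label{lem:eff}
If $\NC\in D^b\mh(T)$ is $d$-effective, then so are $H^*(T,\NC)$ and $H^*_c(T,\NC)$.
\end{lemma}

\begin{proof}
We use induction on the dimension of the support. After stratifying and truncating, we may assume that $\NC$ is the extension by zero of a $d$-effective admissible variation $\VV$ on a smooth connected locally closed subset $U$. Replacing $T$ by a resolution of the closure of $U$, we may also assume that $j:U\to T$ is the complement of a normal crossing divisor in a smooth variety.

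The Hodge filtrations on $H^*(U,\VV)$ and $H_c^*(U,\VV)$ are computed by logarithmic de Rham complexes of Deligne extensions of $\VV$ \cite[\S3]{Sa}, and on these complexes $F^d$ is everything. This proves the claim for $H_c^*(T,j_!\VV)$ and for $H^*(T,j_*\VV)$. The stalks of $j_*\VV$ at the boundary are computed by Koszul complexes whose terms are sums of twists $V(-r)$, $r\geq0$, of the unipotent part $V$ of a limit mixed Hodge structure. So the cone of $j_!\VV\to j_*\VV$ is $d$-effective, and the induction hypothesis applies to it.
\end{proof}

\subsection{The local calculation}

Let $R=\C[[z_1,\dots,z_N]]$, with maximal ideal $\fm$. For a quotient $A$ of $R$, let $P_m(A)$ be the projective variety of ideals of colength $m$ in $A$. It carries the tautological bundle $V$ of rank $m$, with fibre $A/J$ at $J$. The unit of $A$ gives a nowhere vanishing section of $V$, so $c_m(V)=0$.

\begin{lemma}\label{lem:cut}
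Let $\fa\subset R$ be an ideal. Suppose that for every $J\in P_m(R)$ the module $(J+\fa)/\fa$ needs at least $e$ generators. Then the restriction
$$H^*(P_m(R))\to H^*(P_m(R/\fa))$$
is an $e$-isomorphism.
\end{lemma}

\begin{proof}
We must show that the open complement $\{J\mid\fa\not\subset J\}$ has $e$-effective compactly supported cohomology. Stratify it by the colength of $J+\fa$. Since $\fm^m\subset J$, the assignment
$$f:J\mapsto(J+\fa,\;J\cap\fa)$$
is on each stratum a morphism to a product of Grassmannians of $R/\fm^m$ and $\fa/(\fa\cap\fm^m)$. The fibre of $f$ through $J$ consists of the submodules complementary to the second summand in
$$(J+\fa)/(J\cap\fa)=J/(J\cap\fa)\;\oplus\;\fa/(J\cap\fa).$$
These are graphs, so the fibre is the affine space
$$\Hom_R\big((J+\fa)/\fa,\;\fa/(J\cap\fa)\big).$$
The target module is nonzero of finite length, so it contains a copy of $R/\fm$. Hence this affine space has dimension $e'\geq e$. The nonzero stalks of $f_!\Q^H$ are therefore of the form $\Q(-e')[-2e']$ with $e'\geq e$, and Lemma \ref{lem:eff} applies.
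\end{proof}

Give the polynomial ring $\Q[c_1,\dots,c_{m-1}]$ the graded Hodge structure in which $c_i$ has degree $2i$ and type $(i,i)$.

\begin{prop}\label{prop:local}
Let $A$ be a quotient of a power series ring over $\C$, of Krull dimension at least $d$. For every $m\geq1$, the Chern classes of $V$ define a $d$-isomorphism
$$\Q[c_1,\dots,c_{m-1}]\to H^*(P_m(A)).$$
In particular, this map is bijective in degrees less than $2d$, and $H^k(P_m(A))$ is $d$-effective for $k\geq2d$.
\end{prop}

\begin{proof}
Write $A=R/\fa$ with $N\geq d+m$, and let $J\in P_m(R)$. The ideal $(J+\fa)/\fa$ of $A$ is primary to the maximal ideal. By Krull's height theorem it needs at least $d$ generators. The vector space $(J+\fm^2)/\fm^2$ has dimension at least $N-m+1\geq d$. By Lemma \ref{lem:cut}, both restriction maps in
$$H^*(P_m(A))\longleftarrow H^*(P_m(R))\longrightarrow H^*(P_m(R/\fm^2))$$
are $d$-isomorphisms. Now $P_m(R/\fm^2)$ is the Grassmannian of $(m-1)$-dimensional quotients of $\C^N$, and on it $V/\OO$ is the universal quotient bundle. Its cohomology is generated by $c_1,\dots,c_{m-1}$, with relations of degree at least $2(N-m+2)$. This proves the first claim.

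The others follow because $H^k$ of a projective variety has weights at most $k$, while the degree $k$ part of the polynomial ring is $d$-effective for $k\geq2d$.
\end{proof}

\section{The Hilbert--Chow morphism}\label{sec:global}

Fix $n$ and $d$. In this section all irreducible components of $X$ have dimension at least $d$. Put
$$K_X=\pi_*\Q^H_{X^{[n]}},\qquad \overline K_X=\tau_{<2d}K_X\ \in D^b\mh(X^{(n)}).$$
The fibre of $\pi$ over $\xi=\sum m_ix_i$, with the $x_i$ distinct, is $\prod_iP_{m_i}(\widehat\OO_{X,x_i})$. So Proposition \ref{prop:local} and the K\"unneth formula have three consequences:
\begin{enumerate}
\item[(i)] The stalk cohomology of $\overline K_X$ at $\xi$ is the part of degree less than $2d$ of the ring $\bigotimes_i\Q[c_1,\dots,c_{m_i-1}]$.
\item[(ii)] The complex $\tau_{\geq2d}K_X$ is $d$-effective.
\item[(iii)] If $X\subset Y$ is a locally closed embedding in a smooth connected quasi-projective variety, then the restriction $\overline K_Y|_{X^{(n)}}\to\overline K_X$ is an isomorphism.
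\end{enumerate}

\subsection{The cohomology sheaves}

For $w\geq0$ put
$$\PC_w=\bigoplus_{|\lambda|=w}\sigma_*\Q^H_{Z_{n,\lambda}},$$
where the sum is over partitions with fewer than $n$ parts. The maps $\sigma$ are finite. So the underlying complex of $\PC_w$ is a sheaf, and its stalks have type $(0,0)$. It is locally constant on the strata of $X^{(n)}$ given by the multiplicities $m_i$.

\begin{prop}\label{prop:sheaves}
The cohomology objects of $\overline K_X$ vanish in odd degrees. For $w<d$, the cohomology object in degree $2w$ is isomorphic to $\PC_w(-w)$.
\end{prop}

\begin{proof}
The vanishing follows from (i). For the rest we first work with sheaves. Extend each partition $\lambda$ with at most $n$ parts by zeros to a sequence of length $n$. Let $G_\lambda\subset\Sigma_n$ be its stabilizer, and let $\TC_w$ be the direct image on $X^{(n)}$ of the constant sheaf of $\coprod_{|\lambda|=w}X^n/G_\lambda$. A point of this disjoint union over $\xi=\sum m_ix_i$ is a collection of partitions $(\lambda^i)$ of total size $w$, where $\lambda^i$ has at most $m_i$ parts. It belongs to the closed subset $\coprod Z_{n,\lambda}$ exactly when each $\lambda^i$ has at most $m_i-1$ parts. Restriction gives a surjection $\TC_w\to\PC_w$.

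Over a small neighbourhood of $\xi$, the tautological bundle of $X^{[n]}$ splits as $\bigoplus V_i$, where $V_i$ has rank $m_i$ and comes from the part of the subscheme near $x_i$. Let $\mathsf m_\mu(V_i)$ denote the monomial symmetric function of type $\mu$ in the Chern roots of $V_i$. Send the basis element $(\lambda^i)$ of the stalk of $\TC_w$ to $\prod_i\mathsf m_{\lambda^i}(V_i)$. The identity
$$\mathsf m_\mu(V'\oplus V'')=\sum_{\mu'\cup\mu''=\mu}\mathsf m_{\mu'}(V')\,\mathsf m_{\mu''}(V'')$$
shows that these maps are compatible with passing from $\xi$ to nearby cycles. So they define a morphism of sheaves $\TC_w\to R^{2w}\pi_*\Q$.

If $\lambda^i$ has $m_i$ parts, then $\mathsf m_{\lambda^i}(V_i)$ is a multiple of $c_{m_i}(V_i)=0$. The remaining monomial symmetric functions form a basis of $\Q[c_1,\dots,c_{m_i}]/(c_{m_i})$. Hence the morphism factors through $\PC_w$, and by (i) the induced map $\PC_w\to R^{2w}\pi_*\Q$ is an isomorphism for $w<d$.

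It remains to lift this map to Hodge modules. The stalks of both $\PC_w(-w)$ and the cohomology object of degree $2w$ have type $(w,w)$. The space of homomorphisms between the underlying sheaves is a mixed Hodge structure, and it embeds in a finite product of spaces of homomorphisms between stalks. So it has type $(0,0)$, and each of its elements comes from a morphism in $D^b\mh(X^{(n)})$.
\end{proof}

\subsection{Splitting the direct image}

\begin{prop}\label{prop:split}
The complex of sheaves underlying $\overline K_X$ is isomorphic to the direct sum $\bigoplus_{w<d}\PC_w[-2w]$.
\end{prop}

\begin{proof}
\emph{Step 1: $X=\A^N$ with $N\geq\max(d,2)$.} We claim that the groups $\Ext^*(\PC_w,\PC_{w'})$, taken in the derived category of sheaves, have only the weight $0$ and weights at least $2N$.

These groups are direct summands of the corresponding groups for the pullbacks to $X^n$. For a set partition $P$ of $\{1,\dots,n\}$ let $\Delta_P\subset X^n$ be the corresponding diagonal. The open stratum of $\Delta_P$ is simply connected, since $N\geq2$. So the pullback of $\PC_w$ restricts to a sum of copies of $\Q^H$ on each stratum. It therefore lies in the triangulated subcategory generated by the untwisted objects $\Q^H_{\Delta_P}$. Since the diagonals are linear subspaces,
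$$R\Hom(\Q^H_{\Delta_P},\Q^H_{\Delta_Q})=\Q(-c)[-2c],$$
where $c$ is the codimension of $\Delta_P\cap\Delta_Q$ in $\Delta_Q$. This is a multiple of $N$, which proves the claim.

Now let $w<d$. The complex $\tau_{\leq2w}K_X$ is an extension classified by a morphism
$$\PC_w(-w)[-2w]\to(\tau_{<2w}K_X)[1]$$
in $D^b\mh(X^{(n)})$. Its image in the corresponding group of morphisms of complexes of sheaves is a Hodge class of weight $0$. That group is an iterated extension of subquotients of the groups $\Ext^*(\PC_w,\PC_{w'})(w-w')$ with $w'<w$. Their weights are either $-2(w-w')<0$ or at least $2N-2(w-w')>0$. So the class vanishes, and the complex splits by induction on $w$.

\emph{Step 2: $X=\PP^N$ with $N\geq d$.} We use Jouanolou's device \cite{Jo}. Let $E\to\PP^N$ be the vector bundle of pairs $(\ell,\phi)$, where $\phi$ is an endomorphism of $\C^{N+1}$ with image in the line $\ell$. The closed subvariety $E_1=\{\operatorname{tr}\phi=1\}$ of $E$ is also a closed subvariety of the affine space of all endomorphisms. By Step 1 and (iii), the complex $\overline K_{E_1}$ splits.

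Let $s:\PP^N\to E_1$ be the continuous section that sends $\ell$ to the orthogonal projection onto $\ell$. For $r\in[0,1]$, the section $r\cdot s$ of $E$ is injective. So these sections induce a continuous map
$$g:(\PP^N)^{(n)}\times[0,1]\to E^{(n)}$$
that sends each segment $\{\xi\}\times[0,1]$ into a single stratum. The cohomology sheaves of $g^*\overline K_E$ are thus constant along the segments. By proper base change, $g^*\overline K_E$ is pulled back from $(\PP^N)^{(n)}$, and its restrictions to $r=0$ and $r=1$ are isomorphic. By (iii), the first is $\overline K_{\PP^N}$ and the second is a pullback of $\overline K_{E_1}$. Hence $\overline K_{\PP^N}$ splits.

\emph{Step 3.} In general, embed $X$ in some $\PP^N$ and apply (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The stalk of $\NC=\MC^{(n)}$ at $\sum m_ix_i$ is the tensor product of the $m_i$-th graded symmetric powers of the stalks of $\MC$ at the $x_i$ (see \cite{MSS}). So $\NC$ is effective. By the projection formula,
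$$H^*_{(c)}(X^{[n]},\pi^*\NC)=H^*_{(c)}(X^{(n)},K_X\otimes\NC).$$
By (ii) and Lemma \ref{lem:eff}, replacing $K_X$ by $\overline K_X$ does not change the Hodge numbers with $\min(p,q)<d$. By Proposition \ref{prop:sheaves}, the truncations of $\overline K_X$ give a spectral sequence of mixed Hodge structures
$$E_2^{i,2w}=\bigoplus_{|\lambda|=w}H^i_{(c)}(Z_{n,\lambda},\sigma^*\NC)(-w)\ \Longrightarrow\ H^{i+2w}_{(c)}(X^{(n)},\overline K_X\otimes\NC),\qquad w<d.$$
It degenerates, because the underlying complex of $\overline K_X$ splits. The terms of \eqref{eq:main} with $|\lambda|\geq d$ are divisible by $(xy)^d$, again by Lemma \ref{lem:eff}. This proves \eqref{eq:main}.

For $\NC=\Q^H$, the complex $\tau_{\geq2d}K_X$ has no hypercohomology in degrees less than $2d$. This gives the formula for the Betti numbers.
\end{proof}

\section{Cohomology of polygraphs}\label{sec:poly}

Except in \S\ref{ss:compact}, $X$ is now smooth, connected and projective, and $H=H^*(X)$. We write $S^jH=H^*(X^{(j)})$ for the graded symmetric power, with $X^{(j)}=\emptyset$ for $j<0$. We identify varieties related by a finite bijective morphism, as these have the same mixed Hodge structures.

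\subsection{A finite complex}

For a set partition $P$ of $\{1,\dots,b\}$, with $|P|$ blocks, let
$$Z_P=\Big\{(D,y)\in Z(a,b)\ \Big|\ y\text{ is constant on each block $B$, and }D\geq\sum_{B\in P}y_B\Big\}.$$
If $P_0<\dots<P_r$ is a chain of strict refinements, with $P_0$ the coarsest, then
$$Z_{P_0}\cap\dots\cap Z_{P_r}=X^{|P_0|}\times X^{(a-|P_r|)}.$$
For a given point $(D,y)$, the set of all $P$ with $(D,y)\in Z_P$ has a coarsest element, namely the partition into the fibres of $y$. So its order complex is contractible. Therefore the constant sheaves of the above intersections, with the alternating sum of restrictions as differential, form a resolution of $\Q_{Z(a,b)}$. The first page of the associated spectral sequence is the complex
\begin{equation}\label{eq:complex}
C^r_{a,b}(H)=\bigoplus_{P_0<\dots<P_r}H^{\otimes|P_0|}\otimes S^{a-|P_r|}H .
\end{equation}
The inclusions between the intersections are composed of diagonal maps and additions of cycles. So the differential is composed of cup products and the inclusions $S^{j+1}H\subset H\otimes S^jH$. The higher differentials vanish for reasons of weight. We obtain:

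\begin{lemma}\label{lem:complex}
As a Hodge structure with an action of $\Sigma_b$, the space $\Gr^W_jH^{j+r}(Z(a,b))$ is the part of internal degree $j$ of $H^r(C^\bullet_{a,b}(H))$.
\end{lemma}

\subsection{The pure cases}

Call a projective variety \emph{pure} if its $H^k$ is pure of weight $k$ for all $k$. The Mayer--Vietoris sequence gives the following rule.
\begin{enumerate}
\item[($*$)] Let $T_1,T_2$ be pure closed subvarieties of a projective variety, and suppose that $H^*(T_2)\to H^*(T_1\cap T_2)$ is surjective. Then $T_1\cup T_2$ is pure, and $H^*(T_1\cup T_2)\to H^*(T_1)$ is surjective.
\end{enumerate}
For example, a union of pure varieties glued along a common retract is pure. This applies to the big diagonal $\Delta\subset X^3$, which consists of three copies of $X^2$ glued along $X$. On $\Delta$ we write $u$ for the repeated coordinate and $v$ for the remaining one.

\begin{lemma}\label{lem:pure}
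If $a\leq2$ or $b\leq3$, then $Z(a,b)$ is pure.
\end{lemma}

\begin{proof}
The cases $a=0$ and $b=0$ are clear. For $b\geq1$ we have $Z(1,b)=X$, and $Z(2,b)$ is a union of copies of $X^2$ glued along the diagonal. Also $Z(a,1)=X\times X^{(a-1)}$. So assume $a\geq3$ and $b\in\{2,3\}$.

For a connected projective variety $T$ and a continuous map $f:T\to X$, the map
\begin{equation}\label{eq:stab}
T\times X^{(j)}\to T\times X^{(j+1)},\qquad(\theta,D)\mapsto(\theta,D+f(\theta))
\end{equation}
is surjective on cohomology. Indeed, the pullback is $H^*(T)$-linear. Modulo $H^{>0}(T)$ it is dual to multiplication by the class of a point in the symmetric algebra of $H_*(X)$, and this multiplication is injective.

The variety $Z(a,2)$ is the union of $X^2\times X^{(a-2)}$ and $X\times X^{(a-1)}$. Their intersection $X\times X^{(a-2)}$ lies in the second by a map \eqref{eq:stab}. So ($*$) applies.

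The variety $Z(a,3)$ is the union of the pure varieties
$$T_1=\Delta\times X^{(a-2)},\qquad T_2=X\times X^{(a-1)},\qquad T_3=X^3\times X^{(a-3)},$$
defined respectively by the conditions $y\in\Delta$ and $D\geq u+v$; $y_1=y_2=y_3$; and $D\geq y_1+y_2+y_3$. The intersection $T_1\cap T_2=X\times X^{(a-2)}$ lies in $T_2$ by a map \eqref{eq:stab}. So $T_1\cup T_2$ is pure, and its cohomology surjects onto that of $T_1$. The intersection $(T_1\cup T_2)\cap T_3=\Delta\times X^{(a-3)}$ lies in $T_1$ by the map \eqref{eq:stab} with $f=u$. A second application of ($*$) finishes the proof.
\end{proof}

\subsection{K\"ahler differentials}

Let $\Delta_i\subset\Delta$ be the component on which $x_i=v$. Identify it with $X^2$ by $(u,v)$. Then the cohomology of $\Delta$ relative to the small diagonal is $H^*(\Delta,X)=I^{\oplus3}$, where $I=\ker(H\otimes H\to H)$. The group $\Sigma_3$ permutes the three summands.

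\begin{lemma}\label{lem:Omega}
The map $(g_1,g_2,g_3)\mapsto g_1+g_2+g_3\bmod I^2$ identifies the cokernel of $H^*(X^3)\to H^*(\Delta)$ with $\Omega_H$. In particular, $\Sigma_3$ acts trivially on this cokernel.
\end{lemma}

\begin{proof}
The small diagonal is a retract of $X^3$, so we may use relative cohomology. The ideal $H^*(X^3,X)\subset H^{\otimes3}$ is generated by the classes $p_i^*\alpha-p_j^*\alpha$ with $\alpha\in H$. The composite $H^*(X^3,X)\to I^{\oplus3}\to I/I^2$ is $H^{\otimes3}$-linear, where $H^{\otimes 3}$ acts on the target through the cup product. It kills these generators, whose restrictions to $\Delta_i$ and $\Delta_j$ are opposite and whose third restriction is zero. So the cokernel surjects onto $I/I^2$.

Conversely, write $[g]_i$ for the class in the cokernel of $g\in I$ placed in the $i$-th summand, and $g^t$ for the image of $g$ under the exchange of factors. The pullback of $g$ by $(x_i,x_j):X^3\to X^2$ restricts to $g$ on $\Delta_j$, to $g^t$ on $\Delta_i$, and to zero on the third component. Thus $[g]_j=-[g^t]_i$ for all $i\neq j$, and so $[g]_1=[g]_2=[g]_3$. For $g,g'\in I$, the product of the pullbacks of $g$ by $(x_1,x_3)$ and of $g'$ by $(x_2,x_3)$ restricts to $(0,0,gg')$. Hence $g\mapsto[g]_3$ induces a surjection from $I/I^2$ onto the cokernel, and it is inverse to the map above.
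\end{proof}

Let $F$ be the set of ordered decompositions $\{1,\dots,b\}=B_1\sqcup B_2\sqcup B_3$, with empty parts allowed. Let $U_b$ be the cokernel of the $\Sigma_b$-equivariant map
$$\delta:\{\text{$\Q$-valued functions on subsets of }\{1,\dots,b\}\}\to(\Q^F)^{\Sigma_3},$$
$$(\delta f)(B_1,B_2,B_3)=f(B_1)+f(B_2)+f(B_3).$$

\begin{prop}\label{prop:three}
Let $b\geq1$. The Hodge structure $W_{k-1}H^k(Z(3,b))$ is pure of weight $k-1$. It is $\Sigma_b$-equivariantly isomorphic to $\Omega_H^{k-1}\otimes U_b$, where the superscript denotes the degree. Moreover,
$$\dim U_b=\tfrac12(3^{b-1}+1)-2^b+b,$$
which is positive for $b\geq4$, and $U_4$ is the irreducible representation of $\Sigma_4$ of type $(2,2)$.
\end{prop}

\begin{proof}
Write $Z=Z(3,b)$ and $\widetilde Z=(X^3\times F)/\Sigma_3$. Map $\widetilde Z$ to $Z$ by setting $D=x_1+x_2+x_3$, and $y_j=x_i$ for $j\in B_i$. This map is finite, and it is bijective over the complement of the locus $Z'$ where $D$ has a multiple point. The preimage of $Z'$ is $\widetilde Z'=(\Delta\times F)/\Sigma_3$. The locus $Z'$ consists of $2^b$ copies of $X^2$ glued along $X$. On the copy indexed by a subset $B$ one has $D=2u+v$, with $y_j=v$ for $j\in B$ and $y_j=u$ otherwise.

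The varieties $\widetilde Z$, $Z'$ and $\widetilde Z'$ are pure. By the Mayer--Vietoris sequence, $W_{k-1}H^k(Z)$ is the cokernel of
$$H^{k-1}(\widetilde Z)\oplus H^{k-1}(Z')\to H^{k-1}(\widetilde Z').$$
By Lemma \ref{lem:Omega}, the quotient of $H^*(\widetilde Z')$ by the image of $H^*(\widetilde Z)$ is $\Omega_H\otimes(\Q^F)^{\Sigma_3}$. We have $H^*(Z')=y_1^*H\oplus\bigoplus_BI$. The first summand extends to $Z$, so it maps to zero in this quotient. An element $(g_B)$ of the second summand maps to the function
$$(B_1,B_2,B_3)\mapsto g_{B_1}+g_{B_2}+g_{B_3}\bmod I^2 .$$
So the cokernel is $\Omega_H\otimes U_b$.

If $\delta f=0$, then comparing $(B_1,B_2,B_3)$ with $(B_1\cup B_2,\emptyset,B_3)$ shows that $f-f(\emptyset)$ is additive. So $\ker\delta$ consists of the functions $f(B)=c+\sum_{j\in B}w_j$ with $3c+\sum_jw_j=0$. This is the permutation representation $\Q^b$. As $\Sigma_3$ has $\frac12(3^{b-1}+1)$ orbits on $F$, the dimension formula follows. For $b=4$ the target, source and kernel of $\delta$ are
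$$4[4]+2[3,1]+2[2,2],\qquad5[4]+3[3,1]+[2,2],\qquad[4]+[3,1].$$
Hence $U_4=[2,2]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Part (a) follows from Theorem \ref{main1} and Lemma \ref{lem:complex}.

For a projective variety $T$, let $\hat e(T)$ be obtained from $e(T)$ by substituting $(yz,xz)$ for $(y,x)$. By Proposition \ref{prop:local},
$$\hat e(P_m)\equiv\prod_{i=1}^{m-1}(1-L^i)^{-1}\pmod{(xy)^d}.$$
So \eqref{eq:Che} gives $\sum_n\hat e(X^{[n]})t^n\equiv\Exp(h(X)\omega(L,t))$ modulo $(xy)^d$. By Theorem \ref{main1},
\begin{equation}\label{eq:defect}
h(X^{[n]})-\hat e(X^{[n]})\equiv\sum_\lambda L^{|\lambda|}\big(h(Z_{n,\lambda})-\hat e(Z_{n,\lambda})\big)\pmod{(xy)^d}.
\end{equation}
A pure variety contributes zero to the right side. A partition with $|\lambda|\leq3$ has at most three parts, so Lemma \ref{lem:pure} gives (b).

For $n\leq7$, the same lemma leaves only the case where $n=7$ and $\lambda$ has four parts. By Proposition \ref{prop:three}, the corresponding term of \eqref{eq:defect} is
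$$(1-z)\,h(\Omega_H)\,L^{|\lambda|}\dim U_4^{\Sigma_\lambda}.$$
By Young's rule, $\sum_\lambda L^{|\lambda|}\dim U_4^{\Sigma_\lambda}$ is the specialized Schur function
$$s_{(2,2)}(L,L^2,L^3,\dots)=\frac{L^6}{(1-L)(1-L^2)^2(1-L^3)} .$$
This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
The cohomology rings of $X_0$ and $X_1$ are the members $\epsilon=0$ and $\epsilon=1$ of the flat family of graded algebras
$$H_\epsilon=\Q[\alpha,\beta]/(\alpha^2-\epsilon\alpha\beta,\ \beta^d),\qquad\deg\alpha=\deg\beta=2,$$
and $H_\epsilon\cong H_1$ for $\epsilon\neq0$. Let $d\geq4$. In degrees at most $6$, the module $\Omega_{H_\epsilon}$ is the quotient of the free module on $\mathrm d\alpha,\mathrm d\beta$ by the differential of the quadratic relation. The free module has dimensions $2,4,4$ in degrees $2,4,6$. For $\epsilon=0$ we divide by $\alpha\,\mathrm d\alpha$, which is killed by $\alpha$ and not by $\beta$. So the dimensions of $\Omega_{H_0}$ in these degrees are $2,3,3$. For $\epsilon=1$ the relation is $\alpha\gamma$ with $\gamma=\alpha-\beta$. The multiples $\alpha^2\mathrm d\gamma$ and $\gamma^2\mathrm d\alpha$ of its differential are linearly independent, so the dimensions of $\Omega_{H_1}$ are $2,3,2$.

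By Theorem \ref{main2}(c), the odd Betti numbers of $X_\epsilon^{[7]}$ in degrees less than $2d$ are the coefficients of
$$z^{13}\,(1+z^2+3z^4+\cdots)\sum_j\dim\Omega^j_{H_\epsilon}\,z^j .$$
For $d\geq10$ this gives $b_{19}=3+3+6=12$ for $\epsilon=0$, and $b_{19}=2+3+6=11$ for $\epsilon=1$.

Now let $n\geq7$. The complexes $C^\bullet_{a,b}(H_\epsilon)$ form a flat family. By Lemma \ref{lem:complex} and semicontinuity, every Betti number of every $Z_{n,\lambda}$ is at least as large for $X_0$ as for $X_1$. Take $\lambda=(n-3,n-4,\dots,1)$, so that $Z_{n,\lambda}=Z(3,n-3)$. By Lemma \ref{lem:complex} its cohomology has only even weights. So Proposition \ref{prop:three} gives
$$b_7(Z_{n,\lambda})=\dim\Omega^6_{H_\epsilon}\cdot\dim U_{n-3},$$
which is strictly larger for $X_0$ than for $X_1$. By Theorem \ref{main1}, $b_k(X_0^{[n]})>b_k(X_1^{[n]})$ for $k=2|\lambda|+7$, as soon as $2d>k$.
\end{proof}

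\subsection{Compact supports}\label{ss:compact}

The algebra $H_c^*(X)$ of a non-compact variety has no unit. As a result the cup product is already visible for $\lambda=(1,1)$, which lies in the range of Theorem \ref{main1} whenever $d\geq3$.

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $X$ be the complement of a point in a smooth connected projective $d$-fold $\overline X$, with $d\geq 3$. Then $H_c=H_c^*(X)$ is the reduced cohomology of $\overline X$, and $H_c^k$ is pure of weight $k$. Let $n\geq4$. We compute the numbers $h_c^{2,q,q+3}(X^{[n]})$, which count classes whose weight is one less than their degree.

By Theorem \ref{main1}, only partitions with $|\lambda|\leq2$ contribute. For $\lambda=\emptyset$, $(1)$ and $(2)$ the variety $Z_{n,\lambda}$ is $X^{(n)}$ or $X\times X^{(n-2)}$, and it has no such classes. The variety $Z_{n,(1,1)}$ is the union of the closed subsets $X^{(2)}\times X^{(n-4)}$ and $X\times X^{(n-3)}$, which meet in $X\times X^{(n-4)}$. Both restriction maps to $H_c\otimes S^{n-4}H_c$ have image in $(H_c\cdot H_c)\otimes S^{n-4}H_c$, and the first has exactly this image. By the Mayer--Vietoris sequence,
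$$\bigoplus_kW_{k-1}H^k_c(Z_{n,(1,1)})\cong\big(H_c/H_c\cdot H_c\big)\otimes S^{n-4}H_c .$$
Let $\mathfrak n=\Gr_F^0H_c=\bigoplus_{q>0}H^q(\overline X,\OO)$. It follows that
\begin{equation}\label{eq:compact}
\sum_qh_c^{2,q,q+3}(X^{[n]})=\dim(\mathfrak n/\mathfrak n^2)\cdot\dim S^{n-4}\mathfrak n .
\end{equation}

Let $S$ be an abelian surface. Let $C\to C'$ be a connected \'etale double cover of a curve of genus two, let $B$ be an elliptic curve, and let $S'=(C\times B)/(\mathbb Z/2)$, where the involution acts by $-1$ on $B$. Then $S'$ is a smooth projective surface with
$$H^1(S')=H^1(C'),\qquad H^2(S')=\Q(-1)^{\oplus2}\oplus\big(H^1(C)^-\otimes H^1(B)\big).$$
The anti-invariant part $H^1(C)^-$ has dimension two, so $S'$ has the same Hodge numbers as $S$. The product $\Lambda^2H^1(\OO)\to H^2(\OO)$ is bijective for $S$. It is zero for $S'$, because $H^1(S',\OO)$ is pulled back from the curve $C'$.

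Let $X$ and $X'$ be the complements of a point in $S\times\PP^{d-2}$ and $S'\times\PP^{d-2}$. Then $h_c(X)=h_c(X')$. The first factor on the right of \eqref{eq:compact} is $2$ for $X$ and $3$ for $X'$. The second factor is the same for both, and it is nonzero because $\mathfrak n$ contains a class of even degree. Hence $h_c(X^{[n]})\neq h_c(X'^{[n]})$ for every $n\geq4$.
\end{proof}

\end{document}
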